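# Counting the Images and Flares of Hot Spots Orbiting Reissner–Nordström Spacetime

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine all images of a point-like hot spot in Reissner–Nordström (RN) spacetime, for every nonzero charge and with source and observer at finite radii. The key result is that the exact lens map has at most one critical point, which is a nondegenerate maximum $\Phi_*$. It exists if there is no photon sphere, or if the source lies deep enough inside one. In these cases the number of images is finite, and we give it at every observer time. At most one pair of image tracks merges into a crescent. Apart from borderline values, this happens exactly when $|\cos\Phi_*|<\sin\theta_o$, where $\theta_o$ is the inclination. The hot spot then flares twice per orbit, with an explicit separation and amplitude ratio. We prove that such caustic flares are absent in all other cases, including black holes.

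## I. Introduction

Hot spots near supermassive compact objects probe strong gravity through their image tracks, light curves and centroids. They may therefore help to tell black holes from horizonless objects. The RN family is a natural test, because it contains black holes, naked singularities with a photon sphere, and naked singularities without one.

Wu and Chen [1] simulated hot spots for $Q/M=0.9$, $1.05$ and $1.1$. For the naked singularities they found additional tracks. At $Q/M=1.1$ they found a maximum of the deflection angle, finitely many tracks, and two tracks that merge and produce a second peak in the light curve. Related effects appear in numerical studies of radial critical curves [2], ghost and double images of disks [3,4], hot spots around bosonic stars [5], and annihilating photon rings [6]. Caustics of equatorial sources in Kerr spacetime were recently mapped in [7], where the required monotonicity is checked numerically.

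Analytic work on RN lensing has established infinitely many images for black holes [8], the escape cones [9], and strong deflection expansions on both sides of ordinary and degenerate photon spheres [10–13]. Sasaki and Suzuki [14] and Sasaki [12,15] derived inhomogeneous Picard–Fuchs equations for the deflection angle between points at infinity. An exact image count needs something more, namely the number of critical points of the lens map over its whole range. To our knowledge this number has not been determined for RN naked singularities.

Here we determine it. We use the exact lens map of Perlick [16] and an identity of Picard–Fuchs type. Such identities have long been used to count critical points of complete periods [17,18]. Our integrals are incomplete and have two free endpoints, and most of the work lies in controlling the endpoint terms.

Section II fixes the notation and divides the configurations into three classes. Section III proves the main theorem for a luminous sphere of any radius. Section IV applies it to time integrated images, fluxes and centroids of hot spots, and Section V concludes. We set $G=c=1$.

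## II. Set up

The metric is
$$ds^2=-f\,dt^2+f^{-1}dr^2+r^2(d\theta^2+\sin^2\theta\,d\varphi^2),\qquad f=1-\frac{2M}{r}+\frac{Q^2}{r^2},$$
with $M>0$ and $Q\neq0$. We measure lengths in units of $|Q|$ and put
$$u=\frac{|Q|}{r},\qquad m=\frac{M}{|Q|},\qquad \kappa=1-m^2,\qquad \varepsilon=1-\frac{9m^2}{8}.$$
Then $f=1-2mu+u^2$. In its own plane, a ray with impact parameter $b=E^{-1/2}$ obeys
$$\Big(\frac{du}{d\varphi}\Big)^2=y^2,\qquad y=\sqrt{E-W(u)},\qquad W=u^2f .$$
The derivative of the potential is
$$W'=2uD,\qquad D=1-3mu+2u^2=2\Big(u-\frac{3m}{4}\Big)^2+\varepsilon. \tag{1}$$

For $m^2\ge 8/9$, the zeros $p\le 3m/4\le\bar p$ of $D$ are the photon sphere and the anti-photon sphere. We write $W_c=W(p)$. For $8/9\le m^2<1$, let $u_c\ge\bar p$ be the largest root of $W=W_c$.

The source is at $u_s$ and a static observer is at $u_o<u_s$. If there is a photon sphere, the observer is outside it. For a black hole, so is the source, as is every circular timelike geodesic of the exterior. Table I defines the three classes.

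| Class | Central object | Source |
|---|---|---|
| B | black hole, $m\ge1$ | $u_s<p$ |
| P | naked, $8/9\le m^2<1$ | $u_s\le u_c$ |
| F | naked, $8/9\le m^2<1$ | $u_s>u_c$ |
| F | naked, $m^2<8/9$ | any $u_s$ |

*Table I. The classes of configurations.*

We will use the following polynomial identity, which can be checked by expansion:
$$q(W)=D^2R,\qquad q(w)=16w^2+\beta w+\kappa,\qquad \beta=8-36m^2+27m^4, \tag{2}$$
$$R=4u^4-4mu^3+(4-5m^2)u^2+6m\kappa u+\kappa .$$
The discriminant of $q$ is $m^2(9m^2-8)^3$. Thus $q>0$ on the real line if there is no photon sphere. Otherwise its roots are $W(p)$ and $W(\bar p)$.

The third row of Table I is realized by geodesic orbits. For $8/9\le m^2<1$, the inner stable circular orbits fill the range $\bar p<u<m$ [1,19]. Some of them are in class F exactly when $W(m)>W_c$. Since $W(m)>W(\bar p)$ and $q(W(m))=\kappa^2(1+9m^2-11m^4)$, this condition is
$$\frac{Q^2}{M^2}>\frac{5\sqrt5-9}{2}\approx1.090. \tag{3}$$

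## III. Celestial Sphere Model

Consider a luminous sphere at $u=u_s$. Label a ray by its angle $\psi\in[0,\pi)$ from the outward radial direction, measured in the static frame at emission. Then $E=W(u_s)/\sin^2\psi$. The ray $\psi=\pi$ hits the horizon or the singularity and is omitted.

Let $u_t$ be the smallest positive root of $W=E$. When it is simple, define
$$I(a)=\int_a^{u_t}\frac{du}{y},\qquad 0\le a<u_t .$$
A ray that reaches the observer sweeps the angle
$$\Phi(\psi)=\int_{u_o}^{u_s}\frac{du}{y}\quad\Big(\psi\le\frac\pi2\Big),\qquad \Phi(\psi)=I(u_o)+I(u_s)\quad\Big(\psi>\frac\pi2\Big). \tag{4}$$
This lens map is analytic in $\psi$, because the rays cross $u=u_o$ transversally.

**Theorem 1.**

- *In class B, the rays reaching the observer form an interval $[0,\psi_1)$. On it $\Phi'>0$, and $\Phi$ rises from $0$ to $\infty$.*
- *In class P, they form two intervals $[0,\psi_1)$ and $(\psi_2,\pi)$. On the first, $\Phi'>0$ and $\Phi$ rises from $0$ to $\infty$. On the second, $\Phi'<0$ and $\Phi$ falls from $\infty$ to $0$.*
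- *In class F, all rays with $\psi\in[0,\pi)$ reach the observer's radius, and $\Phi\to0$ at both ends. There is exactly one critical point $\psi_*$. It satisfies $\psi_*>\pi/2$ and $\Phi''(\psi_*)<0$.*

We write $\Phi_*=\Phi(\psi_*)$. The proof uses three lemmas. A subscript $E$ denotes a derivative at fixed $a$. From $\partial_aI=-1/y(a)$ we have
$$\partial_aI_E=\frac1{2y^3},\qquad \partial_aI_{EE}=-\frac{3}{4y^5}. \tag{5}$$

### A. Rays that turn early

**Lemma 1.** *If $u_t\le3m/4$, then $I_E(a)>0$.*

*Proof.* The substitution $u=u_t\sigma$ gives
$$I(0)=\int_0^1\big[(1-\sigma^2)-2mu_t(1-\sigma^3)+u_t^2(1-\sigma^4)\big]^{-1/2}d\sigma. \tag{6}$$
Since $1-\sigma^4<\frac43(1-\sigma^3)$ for $0\le\sigma<1$, the bracket has negative $u_t$-derivative when $u_t\le 3m/4$. Hence $I_E(0)>0$, and (5) gives the claim for every $a$. ∎

### B. Singularities without a photon sphere

**Lemma 2.** *Let $m^2<8/9$ and $u_t\ge 3m/4$. Then*
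$$N(a):=\partial_E\big[q(E)\,I_E(a)\big]<0\qquad\text{for all }0\le a<u_t .$$

*Proof.* Define
$$S=\frac{q(W)}{W'^2}=\frac{R}{4u^2},\qquad A=\frac{W'S}{2}=\frac{DR}{4u}>0,\qquad C=\frac{S'}{2}.$$
Explicitly,
$$C=-\frac{\gamma}{4u^3},\qquad C'-4=\frac{3\alpha}{4u^4},$$
where
$$\alpha=\kappa(1+2mu)-4u^4,\qquad \gamma=\kappa(1+3mu)-2u^3(2u-m)=\alpha+mu(\kappa+2u^2).$$
The polynomial $\alpha$ has a single positive zero $u_1$, and $u_1<1$. On $(0,u_1]$ we have $\alpha\ge0$ and $C<0$.

Differentiating $q(W)=W'^2S$ gives $A'-CW'/2=q'(W)/4$. Together with $q(E)=q(W)+q'(W)y^2+16y^4$, this yields
$$\frac{3q(E)}{4y^5}-\frac{q'(E)}{2y^3}=\frac{d}{du}\Big(\frac{A}{y^3}-\frac Cy\Big)+\frac{C'-4}{y}.$$
Write $I(a)$ as half the integral over a loop that starts at $a$, circles $u_t$, and returns on the other sheet of $y$. We may differentiate under this integral, so for $a>0$
$$N(a)=\Big[-\frac{A}{y^3}+\frac Cy\Big]_{u=a}+\int_a^{u_t}\frac{C'-4}{y}\,du. \tag{7}$$

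By (5),
$$\partial_aN=\frac{2q'(E)y^2-3q(E)}{4y^5}.$$
Since $y$ decreases to zero as $a\to u_t$, the function $N$ is largest either at $a=0$ or at an interior point where
$$2q'(E)\,y(a)^2=3q(E). \tag{8}$$
It is therefore enough to treat three cases: $a\ge u_1$; $a=0$; and $0<a<u_1$ subject to (8).

**Case 1: $a\ge u_1$.** On $[a,u_t]$ we have $C'-4\le0$ and $y\le y(a)$. If $C(a)\le0$, then (7) is negative and we are done. In general, (7) gives
$$y(a)N\le-\frac{A(a)}{y(a)^2}+C(u_t)-4(u_t-a). \tag{9}$$

Put $\xi=u-3m/4$, $z=m/(4u)$ and $\rho=1+z$. Using $\kappa\ge m^2/8$ and $1\ge9m^2/8$, we find
$$C=u-\frac m2-\frac{\kappa(1+3mu)}{4u^3}\le u-\frac m2-\frac{3m^3}{32u^2}-\frac{9m^4}{256u^3}=\xi\rho\,(1+3z^2).$$
So $C(a)>0$ forces $\xi(a)>0$. For $\xi>0$ we have $z<1/3$, and hence $C\le\rho^2\xi$ and $\rho<4/3$. In the same range,
$$R=4\xi^4+8m\xi^3+\Big(4-\frac{m^2}2\Big)\xi^2+12m\varepsilon\xi+\varepsilon\Big(1+\frac{55m^2}{8}\Big)\ge4\xi^2(\xi+m)^2,$$
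so that $S\ge\rho^2\xi^2$.

Now evaluate $\xi$ and $\rho$ at $a$, and write $u_t-a=\lambda\xi$. By (1), $W'$ is a cubic in $u-3m/4$ with nonnegative coefficients. Therefore
$$y(a)^2=\int_a^{u_t}W'du\le\frac{\xi\,W'(a)}{4}\big[(1+\lambda)^4-1\big].$$
Also $C(u_t)\le\rho^2\xi(1+\lambda)$ and $4\ge\frac94\rho^2$. Substituting in (9) gives
$$y(a)N\le\rho^2\xi\Big[1-\frac{5\lambda}4-\frac{2}{(1+\lambda)^4-1}\Big].$$
The right side is negative, because
$$\Big(1-\frac{5\lambda}{4}\Big)\big[(1+\lambda)^4-1\big]=(4\lambda-4\lambda^4)+\Big(\lambda^2-\frac72\lambda^3\Big)-\frac54\lambda^5<1.9+0.1=2 .$$

**Removing the poles at $u=0$.** For a smooth function $k$, write $\mathcal Dk=k'y^2-kW'/2$, so that $(ky)'=\mathcal Dk/y$. Choose
$$k_0=-\frac CE+\frac{\kappa}{2uE^2}.$$
A direct calculation gives
$$\nu:=C'-4+\mathcal Dk_0=-4+\frac{W+(u-\frac m2)uD+\frac\kappa4(1-3m^2)}{E}+\frac{\kappa u(m-u)}{2E^2}. \tag{10}$$
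With $\eta=y(a)^2/E\in(0,1]$, the associated boundary term is
$$B:=\Big[-\frac A{y^3}+\frac Cy+k_0y\Big]_{u=a}=-\frac{DR+\eta\gamma f-2\kappa\eta^2}{4a\eta E\,y}\bigg|_{u=a}. \tag{11}$$
Thus $N=B+\int_a^{u_t}\nu\,du/y$. Expansion also shows that, at $u=a$,
$$DR+\gamma f-2\kappa=a\big[4m\kappa+(7-32m^2+24m^4)a+ma^2+a^3(4a^2-10ma+8-2m^2)\big]. \tag{12}$$

**Case 2: $a=0$.** As $a\to0$ we have $\eta=1-O(a^2)$, so (11) and (12) give $B\to-m\kappa E^{-3/2}$. Add $\mathcal Dk$ to $\nu$ with $k=(u-m/2)/E$, and compensate by its boundary value. The result is
$$N(0)=-\frac{m\kappa}{E^{3/2}}-\frac{m}{2E^{1/2}}+\int_0^{u_t}\Big[-3+\frac{\kappa(1-3m^2)}{4E}+\frac{\kappa u(m-u)}{2E^2}\Big]\frac{du}y. \tag{13}$$

Suppose $m^2\ge4/5$. Then $\kappa m^2\le4/25$, and
$$E\ge W(3m/4)=\frac{9m^2}{16}\Big(1-\frac{15m^2}{16}\Big)\ge\frac1{12}.$$
The bracket in (13) is at most $-3+\kappa m^2/(8E^2)\le-3/25$, so $N(0)<0$.

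Suppose $m^2\le4/5$. Repeating the operation with $k=\kappa(4m-u)/(4E^2)$ gives
$$N(0)=-\frac m{2E^{1/2}}+\int_0^{u_t}\Big[-3+\frac{\kappa P}{4E^2}\Big]\frac{du}{y},$$
$$P=-3m^2E-2mu+12m^2u^2-13mu^3+3u^4 .$$
Since $E\ge W$,
$$P\le3\kappa u^4-mu\big[2-9mu+(13-6m^2)u^2\big].$$
The quadratic in brackets has discriminant $129m^2-104<0$, so $P\le3\kappa u^4$. As $f\ge\kappa$, it follows that $\kappa P\le3W^2\le3E^2$. Hence $N(0)<0$.

**Case 3: $0<a<u_1$, and (8) holds.** Equation (8) implies $q'(E)>0$ and
$$0<2Eq'(E)-3q(E)=16E^2-\beta E-3\kappa .$$
Since $q$ has no real root, $\beta>-8\sqrt\kappa$. Hence $(4E-\sqrt\kappa)(4E+3\sqrt\kappa)>0$, that is,
$$E>\sqrt\kappa/4 .$$

We first show that $\nu<0$ on $[a,u_2]$, where $u_2=\min(u_1,u_t)<1$. There $W\le E$, and $f-D=u(m-u)$. We bound the terms of (10) in order.

- For $u\le m$ we have $D\le f$, so
$$\nu\le-4+1+\tfrac12+\max(0,1-3m^2)+2m^2\le-\tfrac52+\tfrac{16}9<0 .$$
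- For $m\le u<1$ we have $D<2f$, so $\nu<-4+1+2+1=0$.

Integrate by parts on $[a,u_2]$ only. The term $-k_0y$ at $u_2$ is nonpositive, because $C<0$ there. The integral in (7) over $[u_2,u_t]$ is also nonpositive. Therefore $N<B$, and by (11) it remains to prove that
$$DR+\eta\gamma f\ge2\kappa\eta^2\qquad\text{at }u=a. \tag{14}$$

*Subcase $m^2\le1/2$.* Here
$$\kappa\ge m^2,\qquad 7-32m^2+24m^4+6m^2=(1-2m^2)(7-12m^2)\ge0,$$
$$4a^2-10ma+8-2m^2\ge8-\tfrac{33}4m^2\ge2 .$$
The bracket in (12) is therefore at least $4m^3-6m^2a+2a^3=2(a-m)^2(a+2m)\ge0$. Since $DR>0$ and $\eta\le1$, inequality (14) follows.

*Subcase $m^2\ge1/2$.* Now $\alpha(m)=(1-2m^2)(1+3m^2)\le0$. So $a<u_1\le m$, and $f\ge D$ at $a$.

We also have $\gamma(a)\ge\kappa$. This is immediate for $a\le m/2$. For $a>m/2$, the inequality $4a^4\le\kappa(1+2ma)$ gives
$$\gamma\ge\kappa\Big(ma+\frac m{2a}+m^2\Big)\ge\kappa .$$

Next put $\vartheta=q'(E)/(16E)>0$. By (8),
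$$q(E-sE)=16E^2\big(s^2-\vartheta s+\tfrac23\vartheta\eta\big)\qquad\text{for all real }s .$$
Positivity of $q$ requires $\vartheta\le8\eta/3$. Taking $s=\eta$ and $s=1$, we obtain
$$\begin{aligned}q(W(a))-\eta^3\kappa&=16E^2\eta(1-\eta)\Big[\eta-\frac\vartheta3(1-\eta)(1+2\eta)\Big]\\&\ge\frac{16}9E^2\eta^2(1-\eta)(1-4\eta)^2\ge0 .\end{aligned}$$
Since $DR=q(W)/D$, we conclude that
$$DR+\eta\gamma f\ge\kappa\Big(\frac{\eta^3}{D}+\eta D\Big)\ge2\kappa\eta^2 .$$
This proves (14), and with it the lemma. ∎

### C. Singularities with a photon sphere

**Lemma 3.** *Let $8/9\le m^2<1$ and $x=E-W_c>0$. For $0\le a_1\le p$ and $0\le a_2<u_t$, the sum $\Sigma=I(a_1)+I(a_2)$ satisfies*
$$\partial_E\big(x^{3/2}\Sigma_E\big)<0 .$$
*If also $a_2\le u_c$, then $\Sigma_E<0$.*

*Proof.* We first treat the endpoint $\bar p$. Since $0<W(\bar p)\le W_c$, all four roots $v_j$ of $W-W(\bar p)$ are real and at most $\bar p$, and at least two of them equal $\bar p$. For $u>\bar p$ define
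$$h=\frac{W-W(\bar p)}{W'}=\Big(\sum_{j=1}^4\frac1{u-v_j}\Big)^{-1}.$$
This is a harmonic sum of positive affine functions, so it is concave. Moreover $h'=\sum_jw_j^2$, where the weights $w_j=h/(u-v_j)$ are positive and add up to one. The largest weight occurs at least twice, so $0<h'<1/2$.

Put $X=E-W(\bar p)\ge x$. For smooth $G$, the substitution $W-W(\bar p)=X\sigma$ gives
$$\int_{\bar p}^{u_t}\frac{G\,du}{y}=X^{-1/2}\int_0^1\frac{Gh\,d\sigma}{\sigma\sqrt{1-\sigma}} .$$
At fixed $\sigma$, the operator $X\partial_X$ acts as $h\partial_u$. Hence
$$X\partial_E\int_{\bar p}^{u_t}\frac{G\,du}y=\int_{\bar p}^{u_t}\frac{(Gh)'-G/2}{y}\,du .$$
The choices $G=1$ and $G=h'$ give
$$XI_E(\bar p)=\int_{\bar p}^{u_t}\frac{h'-\frac12}{y}\,du<0,$$
$$X^2I_{EE}(\bar p)+\tfrac32XI_E(\bar p)=\int_{\bar p}^{u_t}\frac{hh''+h'(h'-\frac12)}{y}\,du<0 .$$
Define $J(a)=I_{EE}(a)+\frac3{2x}I_E(a)$. Since $x\le X$, these two inequalities imply $J(\bar p)<0$.

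Next we compare the two sides of the potential well. Suppose that $p<u_-<\bar p<u_+<u_c$ and $W(u_-)=W(u_+)$. Integration by parts gives
$$(u_+-u_-)\big[W'(u_-)+W'(u_+)\big]=\int_{u_-}^{u_+}(u-u_-)(u_+-u)\,W'''\,du .$$
The right side is positive: $W'''=12(2u-m)$, and $p>m/2$ because $D(m/2)=\kappa>0$. So $W'(u_+)>|W'(u_-)|$. Changing the integration variable to $W$, we obtain, for any nonnegative function $\chi$,
$$\int_{\bar p}^{u_c}\chi(W)\,du\le\int_p^{\bar p}\chi(W)\,du. \tag{15}$$
For $m^2=8/9$ both sides vanish.

By (5),
$$\partial_aJ=\frac{3\,[W_c-W(a)]}{4xy^5}.$$
Thus $J$ increases up to $u_c$ and decreases afterwards. Using (15),
$$J(a_1)+J(a_2)\le J(p)+J(u_c)\le2J(\bar p)<0 .$$
This is the first claim. If $a_2\le u_c$, then (5) and (15) give in the same way
$$\Sigma_E\le I_E(p)+I_E(u_c)\le2I_E(\bar p)<0 .$$
∎

### D. The lens map

*Proof of Theorem 1.* For $0\le\psi<\pi/2$, the first formula in (4) gives $\Phi'>0$. If the ray $\psi=\pi/2$ reaches the observer, then $W'(u_s)>0$. Near this ray,
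$$\Phi=I(u_o)\mp I(u_s),\qquad I(u_s)\simeq\frac{2\sqrt{W(u_s)}\,|\cot\psi|}{W'(u_s)},$$
with the upper sign for $\psi<\pi/2$. So $\Phi'(\pi/2)>0$. For $\psi>\pi/2$, the signs of $\Phi'$ and $\Phi_E$ agree. For a naked singularity, (6) shows that $\Phi\to0$ as $\psi\to\pi$.

*Classes B and P with $u_s<p$.* All outward rays escape. Inward rays with $E<W_c$ turn at $u_t<p\le3m/4$, so $\Phi'>0$ by Lemma 1. Inward rays with $E>W_c$ are captured in class B. In class P they are reflected, and $\Phi'<0$ by Lemma 3.

*Class P with $p\le u_s\le u_c$.* Exactly the rays with $E>W_c$ escape. The outward ones form the first interval. The inward ones form the second, and $\Phi'<0$ there by Lemma 3.

In all these cases $\Phi\to\infty$ as $E\to W_c$. This follows from Fatou's lemma, since $W_c-W$ has a multiple zero at $p$.

*Class F.* Here $W(u)<W(u_s)$ for $u<u_s$, and $W'>0$ for $u\ge u_s$, so every ray escapes. The function $\Phi$ attains a maximum, and all its critical points lie in $\psi>\pi/2$. By Lemma 1 they have $u_t>3m/4$. Lemma 2 or Lemma 3 then gives $\Phi_{EE}<0$ at each of them. Every critical point is thus a nondegenerate maximum, so there is only one. ∎

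Lemmas 1 and 2 with $a=0$ also show that the deflection angle $2I(0)-\pi$ has exactly one critical point, a maximum, for every $Q^2>9M^2/8$. This proves the shape found numerically at $Q/M=1.1$ in Fig. 2 of [1].

**Proposition 1.** *Fix $M$, $r_s$ and $r_o$. Within class F, $\Phi_*$ is a continuous, strictly decreasing function of $Q^2$. If $r_s>3M/2$, then as $\varepsilon\to0^+$*
$$\varepsilon^{1/4}\Phi_*\to2\Big(\frac34\Big)^{1/4}\max_sH(s),\qquad H(s)=\int_0^\infty\frac{dw}{\sqrt{w(1+3s^2-3sw+w^2)}}. \tag{16}$$

*Proof.* Continuity follows from the nondegeneracy of the maximum. In the original units, the integrands in (4) are
$$\frac{d(1/r)}{\sqrt{f(r_t)/r_t^2-f(r)/r^2}} .$$
In class F every $r_t<r_s$ is a turning radius. At fixed $r_t$, the radicand increases strictly with $Q^2$. Maximizing over $r_t$ proves the monotonicity.

For the limit, put $u_t=3m/4+\sqrt{3\varepsilon/2}\,s$ and $u=u_t-\sqrt{3\varepsilon/2}\,w$. By (1),
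$$\varepsilon^{-3/2}y^2\to\sqrt3\,w(1+3s^2-3sw+w^2).$$
For bounded $s$ and small $\varepsilon$, we have $y^2\ge c\int_u^{u_t}D\,du$ with a fixed $c>0$. This bounds $\varepsilon^{-3/2}y^2$ below by a constant times $w(1+w^2/4)$. By dominated convergence, $\varepsilon^{1/4}\Phi\to2(3/4)^{1/4}H(s)$ locally uniformly in $s$.

Since $H\to0$ as $|s|\to\infty$, the function $\Phi$ has a local maximum in a fixed large $s$-interval for small $\varepsilon$. Its rescaled height tends to the right side of (16). By Theorem 1, this maximum is $\Phi_*$. ∎

## IV. Hot Spot Model

We take a point source on the equatorial circle $r=r_s$, with azimuth $\Omega t_e$ at emission time $t_e$. It has $\Omega>0$ and speed $v=\Omega r_s/\sqrt{f_s}<1$. It radiates isotropically in its rest frame with constant luminosity $L$. The orbit need not be geodesic. The observer has azimuth $0$ and inclination $0<\theta_o<\pi/2$.

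A ray connects the source to the observer when $\cos\Phi=\sin\theta_o\cos\Omega t_e$. This means
$$\Phi(\psi)=\Phi_n(t_e):=n\pi+\arccos\big[(-1)^n\sin\theta_o\cos\Omega t_e\big],\qquad n=0,1,2,\dots \tag{17}$$
Source, center and observer are never aligned, so each solution $\psi$ gives exactly one ray. As in [1], the order $n$ counts crossings of the equatorial plane. During an orbit, $\Phi_n$ covers the interval with center $(n+\frac12)\pi$ and half-width $\theta_o$, and
$$|\dot\Phi_n|\le\Omega\sin\theta_o. \tag{18}$$

### A. Integrated Images

Let $\varpi$ be the position angle on the screen, measured from the near side of the projected orbit. The standard spherical-triangle relation [20] turns (17) into
$$\Phi(\psi)=n\pi+\operatorname{arccot}(\tan\theta_o\cos\varpi),\qquad \operatorname{arccot}\in(0,\pi). \tag{19}$$
The distance from the center of the screen is an increasing function of $b=\sin\psi/\sqrt{W(u_s)}$.

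**Theorem 2.** *For every order $n$, class B has exactly one closed track around the center of the screen, and class P has exactly two disjoint ones. In class F, put $\delta_n=\Phi_*-(n+\frac12)\pi$.*

- *If $\delta_n>\theta_o$, order $n$ consists of two disjoint closed tracks around the center.*
- *If $|\delta_n|<\theta_o$, it consists of one simple closed curve, a crescent, which does not enclose the center. Its tips lie at $b_*=b(\psi_*)$ and $\varpi=\pm\varpi_*$, where*
$$\cos\varpi_*=\cot\Phi_*\cot\theta_o. \tag{20}$$
- *If $\delta_n<-\theta_o$, order $n$ is absent.*

*At most one order forms a crescent. This happens if and only if $|\cos\Phi_*|<\sin\theta_o$.*

*Proof.* By Theorem 1, equation (19) has one solution for each $\varpi$ in class B, and two in class P. In class F it has two, one or none, according as its right side is below, equal to or above $\Phi_*$. Each monotone branch of $\Phi$ therefore gives a polar graph on the screen.

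Two distinct solutions with the same $n$ and $\varpi$ could have the same $b$ only if they were $\psi$ and $\pi-\psi$. But the sweeps of these two rays differ by $2I(u_s)>0$. So the two graphs meet only at $\psi_*$.

The right side of (19) increases with $|\varpi|$, from $(n+\frac12)\pi-\theta_o$ to $(n+\frac12)\pi+\theta_o$. This gives the three cases and (20). These ranges are disjoint for different $n$, and their interiors together form the set $\{\Phi>0:|\cos\Phi|<\sin\theta_o\}$. ∎

At $\delta_n=\theta_o$ the two tracks touch at one point. At $\delta_n=-\theta_o$ the crescent shrinks to a point.

The incomplete, converging $n=2$ tracks of [1] have the form of this crescent. Theorem 2 also refines the classification by photon spheres used there. The inner orbit of [1], with $Q=1.05M$ and $r_s=1.11M$, belongs to class F, in accordance with (3). All its rays have $b\le r_s/\sqrt{f_s}\approx3.64M$, while the critical curve lies at $b\approx3.75M$. A point source on this orbit has finitely many images although a photon sphere exists, and they stay a finite distance inside the critical curve.

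### B. Temporal Fluxes and Centroids

Images seen at the same time were emitted at different times, so counting them requires the travel time $T(\psi)$. The quantity $T-b\Phi$ is the radial action per unit energy, and its $b$-derivative is $-\Phi$. Hence $dT=b\,d\Phi$. Along any branch of (17), the arrival time $t_o=t_e+T$ therefore obeys
$$\frac{dt_o}{dt_e}=1+b\dot\Phi_n\ge1-v\sin\theta_o>0, \tag{21}$$
where we used (18) and $b\Omega\le v$.

The redshift factor is
$$g=\frac{\sqrt{f_s(1-v^2)/f_o}}{1+b\dot\Phi_n}.$$
Consider a beam with static-frame solid angle $\sin\psi\,d\psi\,d\phi$ at the source. Its cross-section at the observer is $r_o^2\sqrt{1-b^2W(u_o)}\,|\Phi'\sin\Phi|\,d\psi\,d\phi$. Aberration multiplies its solid angle in the source frame by $g^2f_o/f_s$. Photon energy and arrival rate each contribute a further factor $g$. The bolometric flux of one image is thus
$$F=\frac{K(\psi)}{|\Phi'\sin\Phi|\,(1+b\dot\Phi_n)^4},\qquad K=\frac{Lf_s(1-v^2)^2\sin\psi}{4\pi f_or_o^2\sqrt{1-b^2W(u_o)}}. \tag{22}$$

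**Theorem 3.** *In class B there is exactly one image of each order at every observer time, and in class P there are exactly two. Each has a flux that is analytic and periodic in $t_o$.*

*In class F, assume $|\cos\Phi_*|\ne\sin\theta_o$ and put $T_*=T(\psi_*)$. Except at the instants when a pair appears or disappears, the number of images is*
$$\mathcal N(t_o)=2\,\#\{n\ge0:\ \Phi_n(t_o-T_*)<\Phi_*\}. \tag{23}$$
*If $|\cos\Phi_*|>\sin\theta_o$, then $\mathcal N$ is constant and the total flux is analytic.*

*If $|\cos\Phi_*|<\sin\theta_o$, one pair of order $n=\lfloor\Phi_*/\pi\rfloor$ is born and annihilated in each orbit. Its lifetime $\Delta t\in(0,2\pi/\Omega)$ satisfies*
$$\cos\frac{\Omega\Delta t}{2}=\frac{(-1)^n\cos\Phi_*}{\sin\theta_o}. \tag{24}$$
*Just after its birth at $t_{\rm b}$ and just before its annihilation at $t_{\rm a}$, the total flux behaves as $\mathcal A_{\rm b}(t_o-t_{\rm b})^{-1/2}$ and $\mathcal A_{\rm a}(t_{\rm a}-t_o)^{-1/2}$, respectively. The amplitudes satisfy*
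$$\frac{\mathcal A_{\rm b}}{\mathcal A_{\rm a}}=\Big(\frac{1+b_*\omega}{1-b_*\omega}\Big)^{7/2}>1,\qquad \omega=\Omega\,\frac{\sqrt{\sin^2\theta_o-\cos^2\Phi_*}}{|\sin\Phi_*|}. \tag{25}$$
*In these limits the centroid tends to the corresponding tip of the crescent.*

*Proof.* On a track that encloses the center, $T$ is periodic in $t_e$. By (21), the map $t_e\mapsto t_o$ is then an analytic diffeomorphism of the real line, and the track carries exactly one image at each time. On such a track $\Phi'\neq0$ by Theorem 1, and $\sin\Phi\ne0$ by (17). So (22) is analytic.

For a crescent, let $(t_1,t_2)$ be a maximal interval on which $\Phi_n<\Phi_*$. Both branches of (17) tend to $\psi_*$ at both ends. By (21), each maps $(t_1,t_2)$ bijectively onto the same interval $(t_1+T_*,t_2+T_*)$. This proves (23). Solving $\Phi_n=\Phi_*$ gives (24), and shows that $\dot\Phi_n=-\omega$ at birth and $\dot\Phi_n=+\omega$ at annihilation.

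Near either event, the nondegeneracy of the maximum gives
$$|\Phi'|\simeq\sqrt{2|\Phi''(\psi_*)|\,\omega\,|\delta t_e|},\qquad \delta t_o\simeq(1\mp b_*\omega)\,\delta t_e ,$$
with the upper sign at birth. Adding the two fluxes (22), we get
$$\mathcal A_{\rm b,a}=\frac{\sqrt2\,K(\psi_*)}{|\sin\Phi_*|\sqrt{\omega\,|\Phi''(\psi_*)|}}\,(1\mp b_*\omega)^{-7/2},$$
which proves (25). The other images are finite in number and have bounded flux. The pair therefore dominates both the total flux and the centroid. ∎

The exponent $-1/2$ is the usual one for a fold caustic [21]. Theorem 1 shows that the RN lens map has no other off-axis caustic, and in particular no cusp.

Proposition 1 now gives the dependence on charge. Fix $M$, $r_o$ and $r_s>3M/2$, and let $Q^2$ decrease to $9M^2/8$. The number of images grows as $2\Phi_*/\pi\propto\varepsilon^{-1/4}$. The flares switch on and off infinitely often, with exactly one interval of charges for each sufficiently large order $n$.

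Conversely, suppose that $\theta_o$ and the order of the crescent are known. Then either its opening angle (20) or the flare separation (24) determines $\Phi_*$. For known $M$, $r_s$ and $r_o$, this determines $|Q|$ uniquely.

## V. Conclusions

We have extended the comparison of [1] from three simulated charges to a proved classification for all nonzero charges and all configurations of Table I.

- An RN black hole shows exactly one image of each order, and no hot spot seen at $\theta_o<\pi/2$ crosses a caustic.
- A naked singularity with a photon sphere shows exactly two images of each order, again without caustic crossings, as long as $u_s\le u_c$.
- Without a photon sphere, or for $u_s>u_c$, there is exactly one fold, and the image number is given by (23). When $|\cos\Phi_*|<\sin\theta_o$, the integrated image contains one crescent and the light curve has two flares per orbit. The flare at pair creation has the larger amplitude.

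These results concern point sources in geometric optics. A source of finite size smooths the two divergences, and may blend them into one peak or blur neighboring tracks together. Smooth secondary peaks also occur for black holes [1], so the distinguishing feature is the creation and annihilation of an image pair. We have not treated rotation, which produces off-axis caustics even for black holes [7].
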